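# Unknown Unstable Linear Sources: Rate, Dispersion and a Data-Rate Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many bits are needed to describe the output of an unstable linear system whose coefficients are unknown. Let $m$ be the dimension of the output, and let $h$ be the sum of the logarithms of the moduli of the unstable eigenvalues. For Gaussian vector ARMA sources under mean squared error, the least rate of a universal code is $R(d)+mh$, where $R(d)$ is the rate-distortion function. One code attains this rate for every coefficient matrix, and no code does better outside a null set. Thus, unlike stationary sources, explosive sources cannot be compressed universally at their rate-distortion function. The dispersion is unchanged: for every prior on the coefficients, we identify the optimal code length along the sample path to within $O(\log n)$. For zero-delay coding, we show that the classical data-rate threshold $h$ becomes $(m+1)h$. Above this rate, a single code tracks every linear system of every order with all error moments bounded. Below it, the error of any code grows exponentially along a subsequence for almost every system.

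**Index Terms.** Universal lossy compression, unstable processes, finite blocklength analysis, dispersion, system identification, data-rate theorem.

## I. Introduction

### A. Overview

Consider the Gauss-Markov process $U_t=aU_{t-1}+Z_t$ with $U_0=0$ and $a>1$. Tian and Kostina [1] showed that $a$ can be estimated with exponentially small error probability, and they found the dispersion of lossy compression of the process. Their code is designed for a known $a$. We ask what can be done when the system is unknown, and we answer this for vector systems of any order.

The first problem is block coding. The source is

$$U_t=\sum_{j=1}^kA_jU_{t-j}+\sum_{j=0}^kB_jZ_{t-j},\qquad t\ge1,\tag{1}$$

where $U_t\in\mathbb R^m$, the $Z_t$ are i.i.d. $\mathcal N(0,I)$, and all variables vanish for $t\le0$. We assume that $B(\zeta)=\sum_jB_j\zeta^j$ is invertible for $|\zeta|\le1$. The matrix $A=[A_1,\dots,A_k]$ is arbitrary, so unit roots, explosive roots and repeated roots are allowed. Let $\lambda_1,\dots,\lambda_N$, with $N=km$, be the eigenvalues of its block companion matrix $\bar A$, and put

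$$h(A)=\sum_i\log^+|\lambda_i|.\tag{2}$$

The second problem is zero-delay coding. The output of a linear state-space system must be tracked over a noiseless channel that carries one of $M$ symbols per sample.

The table compares the limits for a known system with the limits proved here.

| | System known | System unknown |
|---|---|---|
| Block coding rate at distortion $d$ | $R_A(d)$ | $R_A(d)+m\,h(A)$ |
| Dispersion | $V_A(d)$ | $V_A(d)$ |
| Zero-delay threshold for $\log M$ | $h(A)$ | $(m+1)\,h(A)$ |

For example, one bit per sample tracks the scalar process for $|a|<2$ when $a$ is known. When $a$ is unknown, the range shrinks to $|a|<\sqrt2$.

### B. Motivations

Adaptive coders, such as linear predictive coders, estimate a model and then code with it. For stationary sources this is asymptotically free, since a finite-dimensional parameter costs $O(\log n)$ bits per block. Unstable systems are easier to estimate than stable ones, so one might expect adaptation to be even cheaper for them.

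The opposite holds. A reproduction of an explosive trajectory reveals the coefficients to exponential precision, and the code must pay for every digit revealed. Our results make this link between estimation and compression exact. They apply to remote monitoring and to data-driven estimation over digital links, where the model is rarely available in advance.

### C. Notations

Logarithms are natural, and $Q$ is the Gaussian tail function. The transpose is $'$, the conjugate transpose is $*$, and $\|\cdot\|_F$ is the Frobenius norm. The delay operator is $\mathsf Su_t=u_{t-1}$. We write $U$ for $U_1^n$. For any square matrix, $h$ is defined from its eigenvalues as in (2).

Positive constants $C,c$ may change from line to line. In the block coding problem they may depend on $m,k,d,B$ and on a compact set $\mathcal K$ of matrices $A$. They do not depend on $n$, on $A\in\mathcal K$, on the prior or on the code, and the bounds hold for all large $n$. We use the Ostrowski-Elsner theorem on eigenvalue perturbation [29, Ch. VIII], which implies that $h$ is Hölder continuous with exponent $1/N$ on bounded sets of $N\times N$ matrices.

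## II. Previous Works

### A. Parameter Estimation

White [2] and Anderson [3] found that the estimation error in an explosive autoregression has order $a^{-n}$. Lai and Wei [4] analyzed the growth of the sample Gram matrix for general roots. Finite-sample bounds appear in [1] and [5]. Theorem 1 is a bound of this kind, in the uniform two-sided form that our coding theorems need.

### B. Rate-Distortion Theory and Universal Coding

Rate-distortion functions of nonstationary Gaussian autoregressions are due to Berger [6], Gray [7], and Hashimoto and Arimoto [8]. Sahai and Mitter [9] split the description of an unstable source into an expanding part and a stable part. The dispersion, developed for memoryless sources in [10], was found for $a>1$ in [1]. Taşçı and Kostina [11] recently extended it to Gaussian autoregressions of any order and to other Gaussian sources with memory, with remainder $O(\log n/n)$. All these works assume a known source law, and we claim no novelty for that case.

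Universal lossy codes with vanishing redundancy exist for stationary ergodic sources [12], [13], with explicit rates for parametric families [15], [16]. In lossless coding, Rissanen [14] showed that each parameter costs $\frac12\log n$. Ploberger and Phillips [17] extended his bound to integrated time series, where the cost is governed by the log-determinant of the Fisher information. Theorem 2 is a lossy counterpart of these results, valid for every prior. Its pointwise formulation and its mixture codebook follow Kontoyiannis [18] and Kontoyiannis and Zhang [19].

### C. Data-Rate Theorems

For a known system, the critical rate for tracking and for stabilization is $h$ [20]–[23]. Larger rates are needed when the gain varies in time [24], [25], and random multiplicative uncertainty can make estimation harder than control [26]. Recent work treats the control of unknown systems from quantized data [27] and the communication cost of online learning [28]. To our knowledge, neither the block coding rate nor the tracking threshold of a fixed but unknown unstable system has been determined before.

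## III. Parameter Estimation

For $u\in\mathbb R^{mn}$, put $x_t=(u_t',\dots,u_{t-k+1}')'$, with $u_t=0$ for $t\le0$. For a complex $m\times N$ matrix $\Delta$, define

$$G_n(u)=I+\sum_{t=1}^{n-1}x_tx_t',\qquad \|\Delta\|_u^2=\operatorname{tr}\big(\Delta G_n(u)\Delta^*\big).$$

This norm measures how well the data separate two coefficient matrices. Order the eigenvalues of $\bar A$ by nonincreasing modulus, and put $\rho_i=\max(1,|\lambda_i|)$.

**Theorem 1.** *Let $A\in\mathcal K$.*

*(a) If $\|Z_1^n\|^2\le2mn$, then $\det G_n(U)\le n^Ce^{2nh(A)}$.*

*(b) Fix $\alpha>0$. Suppose that the eigenvalues of $\bar A$ are at least $n^{-\alpha}$ apart, and let $v_i$ be unit eigenvectors. With probability at least $1-Cn^{-2}$, for all $\Delta$,*

$$n^{-C}\sum_i\rho_i^{2n}\|\Delta v_i\|^2\le\|\Delta\|_U^2\le n^{C}\sum_i\rho_i^{2n}\|\Delta v_i\|^2,\tag{3}$$

*where $C$ also depends on $\alpha$.*

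For a Borel probability measure $\pi$ on $\mathbb R^{m\times N}$, which we call a prior, define

$$\mathcal E_n(A,u)=\{\tilde A:\|\tilde A-A\|_u\le n^{-2}\},\qquad \kappa_n^\pi(A,u)=-\log\pi(\mathcal E_n(A,u)).$$

So $\kappa_n^\pi$ is the cost of naming $A$ to the precision at which the data determine it. Let $\pi_0$ be the standard Gaussian prior. By the volume formula for an ellipsoid and Theorem 1(a),

$$\kappa_n^{\pi_0}(A,U)\le mn\,h(A)+C\log n\quad\text{if }\|Z_1^n\|^2\le2mn.\tag{4}$$

Partly known systems are described by affine families $A_0+\mathcal T$, where $\mathcal T$ is a linear subspace. Suppose that $\bar A$ has simple eigenvalues. Let $\mathcal T_i$ be the set of $\Delta$ in the complexification of $\mathcal T$ with $\Delta v_1=\dots=\Delta v_i=0$, and put

$$E_{\mathcal T}(A)=\sum_{i=1}^N(\dim\mathcal T_{i-1}-\dim\mathcal T_i)\log\rho_i .$$

If all coefficients are unknown, then $E_{\mathcal T}(A)=m\,h(A)$.

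**Corollary 1.** *Let $\pi$ have a continuous positive density on $A_0+\mathcal T$. If $A$ belongs to this family and $\bar A$ has simple eigenvalues, then $\kappa_n^\pi(A,U)=nE_{\mathcal T}(A)+O(\log n)$ almost surely.*

The proofs are in Appendix A.

## IV. The Rate and Dispersion of an Unknown Source

### A. Rate-Distortion Function and Tilted Information

Put $A(\zeta)=I-\sum_jA_j\zeta^j$ and $\Phi(w)=B(e^{iw})^{-1}A(e^{iw})$. Let $g_1(w),\dots,g_m(w)$ be the eigenvalues of $\Phi\Phi^*$. For a function $f(\mu)$, write

$$\mathsf I[f]=\frac1{2\pi}\int_{-\pi}^{\pi}\sum_jf(g_j(w))\,dw .$$

Fix $d>0$. As in [1], we work below the maximal distortion, on the open set

$$\mathcal A=\{A:d<\mathsf I[1/\mu]\}.$$

For $A\in\mathcal A$, the water level $\theta$ solves $d=\mathsf I[\min(\theta,1/\mu)]$. Define

$$\phi(\mu)=\min\Big(1,\frac1{\theta\mu}\Big),\qquad\chi(\mu)=\log\max\Big(\mu,\frac1\theta\Big),\qquad\gamma(\mu)=(1-\theta\mu)^+ .$$

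The rate-distortion function and the dispersion are

$$R_A(d)=\log|\det B_0|+\tfrac12\mathsf I[\chi],\qquad V_A(d)=\tfrac12\mathsf I[\phi^2].$$

For the scalar Gauss-Markov source these are the formulas of [7] and [1].

Let $\mathsf T_A$ and $\mathsf T_B$ be the block Toeplitz matrices of $A(\mathsf S)$ and $B(\mathsf S)$ on $\mathbb R^{mn}$. Put $F=\mathsf T_B^{-1}\mathsf T_A$ and $K=FF'$. Then $FU=Z_1^n$ and $\|F\|\le C$. With $z=Fu$, define

$$\jmath_A(u)=\tfrac12z'\phi(K)z+\tfrac12\operatorname{tr}\chi(K)+n\log|\det B_0|-\frac{nd}{2\theta}.\tag{5}$$

This is the $\mathsf d$-tilted information of [10], evaluated at the limiting water level. The distortion measure is $\mathsf d(u,y)=\|u-y\|^2/n$.

**Lemma 1.** *Let $\mathcal K\subset\mathcal A$ be compact, and let $A\in\mathcal K$.*

*(a) The functions $\theta$, $R_A(d)$ and $V_A(d)$ are Lipschitz on $\mathcal K$. The quantities $\theta$, $V_A(d)$ and $\mathsf I[\gamma]$ lie in $[c,C]$.*

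*(b) For every $y$, $\ \mathbb E_A\big[e^{\jmath_A(U)}1\{\mathsf d(U,y)\le d\}\big]\le1$.*

*(c) Almost surely, $\jmath_A(U)/n\to R_A(d)$. Moreover,*

$$\sup_x\Big|\mathbb P_A\big[\jmath_A(U)>nR_A(d)+x\sqrt{nV_A(d)}\big]-Q(x)\Big|\le C/\sqrt n .$$

The proof is in Appendix B.

### B. Pointwise Coding Theorem

A *code* of blocklength $n$ is a countable set of codewords $y\in\mathbb R^{mn}$ with lengths $\ell(y)$ satisfying $\sum_ye^{-\ell(y)}\le1$. The length that it assigns to $u$ is

$$L_n(u)=\min\{\ell(y):\mathsf d(u,y)\le d\},$$

which is infinite if no codeword qualifies. This covers prefix codes and fixed-length codes. The codes that we construct do not depend on $B$, and the converses allow them to.

**Theorem 2 (Optimal code length).** *Let $\pi$ be any prior. There is a sequence of codes such that, for every $A\in\mathcal A$, almost surely,*

$$L_n(U)\le\jmath_A(U)+\kappa_n^\pi(A,U)+O(\log n).$$

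*For any sequence of codes and $\pi$-almost every $A\in\mathcal A$, almost surely,*

$$L_n(U)\ge\jmath_A(U)+\kappa_n^\pi(A,U)-O(\log n).$$

Theorem 2 follows from the next two results by the Borel-Cantelli lemma, since $\mathcal A$ is a countable union of compact sets.

**Theorem 3 (Converse).** *For every compact $\mathcal K\subset\mathcal A$, every prior $\pi$ and every code,*

$$\int_{\mathcal K}\mathbb P_A\big[L_n(U)<\jmath_A(U)+\kappa_n^\pi(A,U)-C\log n\big]\,\pi(dA)\le n^{-2}.$$

**Theorem 4 (Achievability).** *For every prior $\pi$ there are codes, with $L_n$ finite everywhere, such that for every compact $\mathcal K\subset\mathcal A$,*

$$\sup_{A\in\mathcal K}\mathbb P_A\big[L_n(U)>\jmath_A(U)+\kappa_n^\pi(A,U)+C\log n\big]\le n^{-2}.$$

The proofs are in Appendices C and D.

### C. The Price of Universality

The discriminant of the characteristic polynomial of $\bar A$ is a polynomial in $A$. It is not identically zero, because diagonal $A_j$ can produce any real eigenvalues. So almost every $\bar A$ has simple eigenvalues. Theorem 2, Corollary 1 and (4) now give the following.

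**Corollary 2.** *One sequence of codes satisfies, for every $A\in\mathcal A$, almost surely,*

$$L_n(U)\le\jmath_A(U)+mn\,h(A)+O(\log n).$$

*Every sequence of codes satisfies the reverse inequality, up to $O(\log n)$, for Lebesgue-almost every $A\in\mathcal A$.*

*On an affine family with at least one member whose eigenvalues are simple, both bounds hold for almost every member in $\mathcal A$, with $E_{\mathcal T}(A)$ in place of $m\,h(A)$.*

By Lemma 1(c), for almost every $A$ the optimal length is asymptotically normal, with center $n(R_A(d)+m\,h(A))$ and variance $nV_A(d)$.

For fixed-length codes, let $M^\star(n,d,\epsilon;\Theta)$ be the least size of a codebook whose excess-distortion probability is at most $\epsilon$ for every $A\in\Theta$.

**Theorem 5 (Gaussian approximation).** *Let $\Theta\subset\mathcal A$ be compact and convex with nonempty interior, and let $\epsilon\in(0,1)$. Then*

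$$\log M^\star(n,d,\epsilon;\Theta)=\max_{A\in\Theta}\Big\{n\big(R_A(d)+m\,h(A)\big)+\sqrt{nV_A(d)}\,Q^{-1}(\epsilon)\Big\}+O(\log n).$$

For example, take the scalar source with noise variance $\sigma^2$ and $a\in[0,a_1]$, where $a_1>1$. For $d\le\sigma^2/(1+a_1)^2$, the least rate is

$$\frac12\log\frac{\sigma^2}{d}+\log a_1+\frac{Q^{-1}(\epsilon)}{\sqrt{2n}}+O\Big(\frac{\log n}{n}\Big).$$

The term $\log a_1$ is absent when $a$ is known.

A code can always favor particular parameters, so the words "almost every" cannot be dropped from Corollary 2. The favored set is nevertheless very thin.

**Corollary 3.** *Let $m=k=1$ and $s\in[0,1)$, and fix a sequence of codes. The set of $a>1$ in $\mathcal A$ for which*

$$\liminf_nL_n(U)/n\le R_a(d)+s\log a$$

*with positive probability has Hausdorff dimension at most $s$.*

In particular, a given sequence of codes attains Gray's rate-distortion function only on a set of explosive parameters of dimension zero. Theorem 5 and Corollary 3 are proved in Appendix E.

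## V. A Data-Rate Theorem for Unknown Systems

We now drop Gaussianity and consider

$$X_t=AX_{t-1}+Z_t,\qquad U_t=HX_t+\Xi_t,\qquad t\ge1.\tag{6}$$

Here $X_0=0$, the state $X_t$ lies in $\mathbb R^N$, the output $U_t$ lies in $\mathbb R^m$, and $A$ is a square matrix. A nonzero initial state can be absorbed into $Z_1$. We assume that

$$\sup_t\mathbb E\exp\big(\|Z_t\|^c+\|\Xi_t\|^c\big)<\infty\quad\text{for some }c>0.\tag{7}$$

The noise may be dependent and nonstationary.

At time $t$, a *zero-delay code* sends one of $M\ge2$ symbols as a function of $U_1^t$. The decoder forms $\hat U_t$ from the first $t$ symbols.

**Theorem 6.** *Fix $m$ and $M$.*

*(a) There is one zero-delay code with the following property. For every $N$, every $(A,H)$ with $(m+1)h(A)<\log M$, and every noise satisfying (7),*

$$\sup_t\mathbb E\|U_t-\hat U_t\|^p<\infty\quad\text{for all }p\ge1.$$

*(b) Fix any zero-delay code and any $N$. Suppose that (7) holds, and that $Z_1$ has a density and is independent of the other noise variables. For Lebesgue-almost every $(A,H)$ with $(m+1)h(A)>\log M$,*

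$$\limsup_{t\to\infty}\frac1t\log\|U_t-\hat U_t\|>0\quad\text{almost surely}.$$

*When $N=m$ and $H=I$, the same holds for almost every such $A$.*

The code in (a) knows neither the order of the system, nor a bound on its coefficients, nor the noise level.

The main step in (a) is a covering bound. For a real polynomial

$$q(\zeta)=\prod_{i=1}^N(1-\lambda_i\zeta)=1-\sum_{j=1}^Nq_j\zeta^j,$$

put $h(q)=\sum_i\log^+|\lambda_i|$. Let $\mathcal P_N$ be the set of such $q$ with $h(q)\le\log M$. These sets increase with $N$. The absolute values of the coefficients of any $q\in\mathcal P_N$ sum to at most $2^NM$.

**Lemma 2.** *Let $\tau\ge2$ and $\eta\ge0$, and let $(\hat u_t)_{-2N<t\le0}$ be arbitrary. Let $\mathcal U$ be the set of $\mathbb R^m$-valued sequences $u$ such that*

- *$\|u_t-\hat u_t\|\le1$ for $-2N<t\le0$, and*
- *$\|q(\mathsf S)u_t\|\le1$ for $-N<t\le\tau$, for some $q\in\mathcal P_N$ with $h(q)\le\eta$.*

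*In the norm $\max_{1\le t\le\tau}\|u_t\|$, the set $\mathcal U$ can be covered by $\tau^Ce^{(m+1)\eta\tau}$ balls of radius $\tau^C$. The constant depends only on $m$, $M$ and $N$.*

The bound is uniform in $\hat u$, which may be exponentially large. Lemma 2 and part (a) are proved in Appendix F, and part (b) in Appendix G.

## VI. Discussion

### A. Where the Factor $m+1$ Comes From

Generically, an unstable output equals $\sum_i\lambda_i^tb_i$ plus a small remainder. If the system is known, then $\lambda_i$ and the direction of $b_i$ are known. Each mode leaves one number, its amplitude, to be described to precision $|\lambda_i|^{-n}$. This costs $nh$ in total.

If the system is unknown, then $\lambda_i$ and all $m$ coordinates of $b_i$ are needed to that precision, which costs $(m+1)nh$. Most of the work in the proofs goes into making the bounds hold at finite distortion, uniformly in time, and for systems without such a modal expansion.

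### B. Scope of the Results

Our codes are not computationally efficient, and we do not identify the coefficient of $\log n$. Both converses rely on the growth of the observed signal. They do not apply to a plant that is being stabilized, where learning can be much cheaper [28].

Theorem 6 also locates the growth exponent of the error when the rate is insufficient. Apply it to $e^{-\beta t}U_t$, with $\beta\ge0$. Errors of order $e^{\beta t}$ are achievable when $(m+1)\sum_i(\log|\lambda_i|-\beta)^+<\log M$. They are unachievable for almost every system that satisfies the reverse strict inequality.

## VII. Conclusion

Not knowing an unstable linear system costs $m\,h$ nats per sample, both in block coding and in zero-delay tracking. In block coding, this cost is the exponent of the precision to which the data determine the coefficients, and it leaves the dispersion unchanged. The zero-delay rate at a prescribed distortion and the tracking threshold over noisy channels remain to be found.

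## Appendix A: Estimation Bounds

**Lemma 3.** *Let $\mathsf B$ be a real $N\times N$ matrix with $\|\mathsf B\|\le C$, and let $n\ge2$. There is a real symmetric $D\succeq I$, with $\det D\le n^{C}e^{2nh(\mathsf B)}$, that has the following property. If $\|x_0\|\le1$ and $\|x_t-\mathsf Bx_{t-1}\|\le1$ for $1\le t\le n$, then $x_t'D^{-1}x_t\le1$ for all $t\le n$.*

*Proof.* Choose a unitary $W$ such that $W^*\mathsf BW$ is upper triangular, with diagonal entries $\lambda_i$ of nonincreasing modulus. Put $\rho_i=\max(1,|\lambda_i|)$. Coordinate $i$ of $W^*x_t$ is driven only by the input and by the coordinates $j>i$. By downward induction on $i$, its modulus is at most $n^C\rho_i^t$.

Hence $D_0=n^{C}W\operatorname{diag}(\rho_i^{2n})W^*$, with a larger $C$, has all the required properties except that it may be complex. Let $D^{-1}$ be the real part of $D_0^{-1}$. The two quadratic forms agree on real vectors, and $D^{-1}\preceq I$. Concavity of $\log\det$ gives $\det D^{-1}\ge\det D_0^{-1}$. ∎

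*Proof of Theorem 1.* Let $X_t$ be the vector $x_t$ formed from $U$, and let $J=[I,0,\dots,0]'$. Then

$$X_t=\bar AX_{t-1}+JB(\mathsf S)Z_t .$$

Assume $\|Z_1^n\|^2\le2mn$, which fails with probability at most $e^{-cn}$. The inputs of this recursion then have norm at most $C\sqrt n$. Lemma 3 gives $G_n\preceq Cn^2D$, which proves (a).

For (b), let $l_i^*$ be the rows of $[v_1,\dots,v_N]^{-1}$. The spectral projector

$$P_i=v_il_i^*=\prod_{j\ne i}\frac{\bar A-\lambda_jI}{\lambda_i-\lambda_j}$$

is a polynomial in $\bar A$ of degree less than $N$, with coefficients at most $n^C$. Hence $1\le\|l_i\|\le n^C$, and $|l_i^*X_t|\le n^C\rho_i^n$ for $t\le n$. The expansion $\Delta=\sum_i(\Delta v_i)l_i^*$ gives the upper bound in (3).

For the lower bound, if $\rho_i=1$ we use $\|\Delta v_i\|\le\|\Delta\|_U$. Suppose that $\rho_i>1$, and put $t=n-N$. Since $\bar A^jX_t=X_{t+j}+O(\sqrt n)$ for $j<N$,

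$$|l_i^*X_t|\,\|\Delta v_i\|=\|\Delta P_iX_t\|\le n^C\|\Delta\|_U .$$

The coefficient of $Z_1$ in the Gaussian variable $l_i^*X_t$ is $\lambda_i^{t-1}l_i^*JB(1/\lambda_i)$. The matrix $[J,\bar AJ,\dots,\bar A^{k-1}J]$ is block triangular with identity diagonal blocks, so $\|l_i^*J\|\ge c\|l_i\|\ge c$. Also, $B(\zeta)^{-1}$ is bounded on the unit disc. Thus the real or the imaginary part of $l_i^*X_t$ has variance at least $c\rho_i^{2n}$. It follows that $|l_i^*X_t|\ge n^{-3}\rho_i^n$ except with probability $Cn^{-3}$. ∎

*Proof of Corollary 1.* Almost surely, (3) holds for all large $n$. Choose complements $\mathcal T_{i-1}=\mathcal W_i\oplus\mathcal T_i$, and write $\Delta=\sum_i\Delta_i$ with $\Delta_i\in\mathcal W_i$. Then $\Delta v_i=\sum_{j\le i}\Delta_jv_i$, and $\Delta_i\mapsto\Delta_iv_i$ is injective on $\mathcal W_i$.

Since $\rho_j\ge\rho_i$ for $j\le i$, induction on $i$ shows that

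$$\sum_i\rho_i^{2n}\|\Delta v_i\|^2\quad\text{and}\quad\sum_i\rho_i^{2n}\|\Delta_i\|_F^2$$

are comparable, with constants independent of $n$. So the form $\|\cdot\|_U^2$ on $\mathcal T$ has determinant $\exp(2nE_{\mathcal T}(A)+O(\log n))$. The set $\mathcal E_n$ meets the family in an ellipsoid that shrinks to $A$, so its prior mass is comparable to its volume. ∎

## Appendix B: Tilted Information

We use the following circulant approximation; compare [11]. If $f$ is Lipschitz on bounded intervals of $[0,\infty)$, then

$$\operatorname{tr}f(K)=n\,\mathsf I[f]+O(1),\tag{8}$$

where the error depends on $f$ only through its Lipschitz constant on $[0,C]$.

To prove this, replace $\mathsf T_A$ and $\mathsf T_B$ by their block circulant versions. This changes $F$ by a matrix of rank at most $2N$, and $K$ by one of rank at most $4N$. So the eigenvalue counting function changes by at most $4N$. All eigenvalues are bounded, so $\operatorname{tr}f(K)$ changes by $O(1)$. The new eigenvalues are the numbers $g_j(2\pi l/n)$, and the resulting Riemann sum of a Lipschitz function gives (8).

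*Proof of Lemma 1.* (a) The function $\delta(A,\vartheta)=\mathsf I[\min(\vartheta,1/\mu)]$ is concave and nondecreasing in $\vartheta$, and it is at most $m\vartheta$. For bounded $\vartheta$ it is Lipschitz in $A$, by Weyl's inequality. By compactness there is $\theta_1$ with $\delta(A,\theta_1)\ge d+c$ on $\mathcal K$. Hence $d/m\le\theta\le\theta_1$.

By concavity, the slope of $\delta(A,\cdot)$ on $(0,\theta]$ is at least $c/\theta_1$. So $\theta$ is Lipschitz in $A$, and therefore $R_A$ and $V_A$ are too. The $g_j$ are bounded, so $V_A\ge c$. Finally, the inequality

$$\min(\theta_1,1/\mu)-\min(\theta,1/\mu)\le\theta_1\gamma(\mu)$$

gives $\mathsf I[\gamma]\ge c$.

(b) Use coordinates $u_i$ in an orthonormal eigenbasis of $F'F$, whose eigenvalues we denote by $1/s_i$. The coordinates of $U$ are independent $\mathcal N(0,s_i)$ variables. Since $|\det F|=|\det B_0|^{-n}$, equation (5) becomes

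$$\jmath_A(u)=\sum_i\Big(\frac{u_i^2}{2\max(\theta,s_i)}+\frac12\log^+\frac{s_i}\theta\Big)-\frac{nd}{2\theta}.\tag{9}$$

Therefore $\mathbb E_A\exp\big(\jmath_A(U)+(nd-\|U-y\|^2)/2\theta\big)$ is a product of one-dimensional integrals. The $i$th integral equals $1$ if $s_i\ge\theta$. Otherwise it equals $\exp(y_i^2(s_i-\theta)/2\theta^2)\le1$. This proves (b).

(c) Up to an additive constant, $\jmath_A(U)$ is a weighted sum of independent $\chi^2_1$ variables with weights in $(0,\frac12]$. By (8) and the identity $\theta\,\mathsf I[\phi]=d$, its mean is $nR_A(d)+O(1)$ and its variance is $nV_A(d)+O(1)$. Apply the Berry-Esseen theorem, and Bernstein's inequality with the Borel-Cantelli lemma. ∎

The next lemma is a lossy asymptotic equipartition property of the type used in [1], [10] and [11]. We need it in deterministic form. For any $(A,B,\theta)$, define $\jmath$ by (5). Let $\nu_{A,B,\theta}$ be the centered Gaussian law with covariance $((F'F)^{-1}-\theta I)^+$. Put

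$$\psi(\mu)=\min(1/\mu,\theta^2\mu),\qquad\Psi(u)=z'\psi(K)z+\theta\operatorname{tr}\gamma(K),$$

and let $\mathcal B(u)=\{y:\mathsf d(u,y)\le d\}$.

**Lemma 4.** *Suppose that $c\le\theta\le C$, that $\operatorname{tr}\gamma(K)\ge cn$, and that $|\Psi(u)-nd|\le C\sqrt{n\log n}$. Then*

$$\nu_{A,B,\theta}(\mathcal B(u))\ge n^{-C}e^{-\jmath(u)}.$$

*Proof.* By (9) and a Gaussian integral, $\exp\big(\jmath(u)+(nd-\|u-y\|^2)/2\theta\big)$ is a probability density with respect to $\nu_{A,B,\theta}$. Let $Y$ have this tilted law. Then

$$\nu_{A,B,\theta}(\mathcal B(u))\ge e^{-\jmath(u)-1/(2\theta)}\,\mathbb P\big[nd-1\le\|u-Y\|^2\le nd\big].$$

The coordinates of $Y$ are independent $\mathcal N(\gamma_iu_i,\theta\gamma_i)$ variables, where $\gamma_i=\gamma(1/s_i)$. So we may write $u-Y=e+\varrho\,\Gamma\omega$. Here $\|e\|^2=z'\psi(K)z\le Cn$ and $\Gamma=\operatorname{diag}\sqrt{\theta\gamma_i}$. The vector $\omega$ is uniform on the unit sphere of $\mathbb R^r$, where $r=mn$, and $\varrho$ is an independent chi variable with $r$ degrees of freedom.

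We have

$$\mathbb E\langle e,\Gamma\omega\rangle^2\le C,\qquad\mathbb E\|\Gamma\omega\|^2=\operatorname{tr}\Gamma^2/r\in[c,C],\qquad\operatorname{Var}\|\Gamma\omega\|^2\le C/n .$$

By Chebyshev's inequality, with probability at least $1/2$ over $\omega$, the quadratic $f(\varrho)=\|e+\varrho\Gamma\omega\|^2$ satisfies

$$|f(\sqrt r)-\Psi(u)|\le C\sqrt n,\qquad c\sqrt n\le\frac{df}{d\varrho}\le C\sqrt n\ \text{ on }[\sqrt r/2,2\sqrt r].$$

For such $\omega$, the set $\{\varrho:nd-1\le f(\varrho)\le nd\}$ contains an interval of length $c/\sqrt n$ within distance $C\sqrt{\log n}$ of $\sqrt r$. The chi density is at least $c$ at its mode $\sqrt{r-1}$, and its logarithm has second derivative at least $-5$ on $[\sqrt r/2,\infty)$. So the density is at least $n^{-C}$ on that interval. ∎

## Appendix C: Converse Proof

*Proof of Theorem 3.* Write $F_A$ for $F$. If $\|F_Au\|^2\le2mn$ and $\mathsf d(u,y)\le d$, then $\|F_Ay\|\le C\sqrt n$. So $A$ belongs to

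$$\mathcal S_y=\{A\in\mathcal K:\|F_Ay\|\le C\sqrt n\}.$$

For $A,\tilde A\in\mathcal S_y$,

$$\|\tilde A-A\|_y^2=\|\tilde A-A\|_F^2+\|\mathsf T_B(F_{\tilde A}-F_A)y\|^2\le Cn .$$

The norm $\|\cdot\|_y$ is Euclidean, on a space of dimension $mN$. Hence $\mathcal S_y$ can be partitioned into at most $(Cn^3)^{mN}$ Borel cells of $\|\cdot\|_y$-diameter at most $n^{-2}/(1+\sqrt{knd})$.

If $\mathsf d(u,y)\le d$, then $\|\Delta\|_u\le(1+\sqrt{knd})\|\Delta\|_y$ for all $\Delta$. So the cell $\mathcal D$ that contains $A$ lies in $\mathcal E_n(A,u)$, and

$$\kappa_n^\pi(A,u)\le-\log\pi(\mathcal D).$$

Take a union bound over codewords and cells, ignoring cells of prior mass zero. For any $\beta>0$,

$$\begin{aligned}
&\int_{\mathcal K}\mathbb P_A[L_n<\jmath_A+\kappa_n^\pi-\beta]\,\pi(dA)\\
&\quad\le e^{-cn}+\sum_y\sum_{\mathcal D}\int_{\mathcal D}\frac{e^{-\ell(y)-\beta}}{\pi(\mathcal D)}\,\mathbb E_A\big[e^{\jmath_A(U)}1\{\mathsf d(U,y)\le d\}\big]\,\pi(dA)\\
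&\quad\le e^{-cn}+e^{-\beta}(Cn^3)^{mN}.
\end{aligned}$$

The last step uses Lemma 1(b) and $\sum_ye^{-\ell(y)}\le1$. Choose $\beta=C\log n$. ∎

## Appendix D: Achievability Proof

*Proof of Theorem 4.* Let $\pi_1$ be a probability measure with a continuous positive density on the open set of admissible pairs $(\tilde B,\tilde\theta)$, where $\tilde\theta>0$. Put $\tilde\pi=(\pi+\pi_0)/2$ and

$$\nu=\iint\nu_{\tilde A,\tilde B,\tilde\theta}\,d\tilde\pi\,d\pi_1 .$$

Components with small $\tilde\theta$ are nondegenerate, so $\nu$ has full support.

*The code.* Balls in $\mathbb R^{mn}$ have VC dimension $mn+1$. By the $\varepsilon$-net theorem [30], for each $j\ge1$ there is a set $\mathcal N_j$ of at most $Cne^j(j+\log n)$ points that meets every ball of $\nu$-mass at least $e^{-j}$. (For VC arguments in universal lossy coding, see also [31].)

Give the points of $\mathcal N_j$ the length $\log|\mathcal N_j|+\log(j(j+1))$. A point that occurs in several sets keeps its smallest length. This defines a code, and for every $u$,

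$$L_n(u)\le j+C\log(nj),\qquad j=\max\big(1,\lceil-\log\nu(\mathcal B(u))\rceil\big).\tag{10}$$

*Typical sequences.* Fix $A\in\mathcal K$. Since $\psi(\mu)+\theta\gamma(\mu)=\min(\theta,1/\mu)$, equation (8) gives $\mathbb E_A\Psi(U)=nd+O(1)$. By Bernstein's inequality, with probability at least $1-n^{-2}$, the sequence $u=U$ satisfies

$$\|z\|^2\le2mn,\qquad|\Psi(u)-nd|\le C\sqrt{n\log n}.$$

Fix such a $u$. Lemma 1(a) and (8) also give $\operatorname{tr}\gamma(K)\ge cn$.

*Nearby parameters.* Let $\tilde A\in\mathcal E_n(A,u)$, and let $(\tilde B,\tilde\theta)$ be within $n^{-2}$ of $(B,\theta)$. Mark the corresponding quantities with tildes. Then $\|\tilde F-F\|\le Cn^{-2}$, so $\|\tilde K-K\|_F\le Cn^{-3/2}$. Moreover,

$$\mathsf T_{\tilde B}(\tilde z-z)=(\mathsf T_{\tilde A}-\mathsf T_A)u+(\mathsf T_B-\mathsf T_{\tilde B})z .$$

The first term on the right has norm at most $n^{-2}$, by the definition of $\mathcal E_n$. Hence $\|\tilde z-z\|\le Cn^{-3/2}$.

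For symmetric matrices with eigenpairs $(\mu_i,e_i)$ and $(\tilde\mu_j,\tilde e_j)$,

$$\|f(K)-f(\tilde K)\|_F^2=\sum_{i,j}\big(f(\mu_i)-f(\tilde\mu_j)\big)^2\langle e_i,\tilde e_j\rangle^2 .$$

So Lipschitz functions remain Lipschitz in Frobenius norm. The functions $\phi,\chi,\psi,\gamma$ are bounded and jointly Lipschitz in $(\mu,\theta)$ on the relevant range. It follows that $\jmath(u)$, $\Psi(u)$ and $\operatorname{tr}\gamma(K)$ each change by at most $C$.

Lemma 4 therefore applies to all these parameters. The permitted pairs $(\tilde B,\tilde\theta)$ have $\pi_1$-mass at least $n^{-C}$, so

$$-\log\nu(\mathcal B(u))\le\jmath_A(u)+\min\big(\kappa_n^\pi(A,u),\kappa_n^{\pi_0}(A,u)\big)+C\log n .$$

By (4) and (5), the right side is at most $Cn$. Now (10) proves the theorem. ∎

## Appendix E: Proofs of Theorem 5 and Corollary 3

*Proof of Theorem 5.* Let $\Lambda_n$ be the maximum in the statement, attained at $A^{(n)}$.

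For the upper bound, take the code of Theorem 4 with prior $\pi_0$. Keep the codewords of length at most $\Lambda_n+C_1\log n$. There are at most $n^{C_1}e^{\Lambda_n}$ of them. For large $C_1$, the bound (4) and Lemma 1(c) show that the excess-distortion probability is at most $\epsilon$, uniformly on $\Theta$.

For the lower bound, let $\pi$ be uniform on

$$A^{(n)}+n^{-N}(\Theta-A^{(n)})\subset\Theta .$$

On this set the expression being maximized equals $\Lambda_n+O(1)$, by Lemma 1(a) and the Hölder continuity of $h$. The density of $\pi$ is at most $n^C$, so

$$\kappa_n^\pi\ge\tfrac m2\log\det G_n-C\log n .$$

On a bounded set, a nonzero polynomial has modulus at most $\delta$ on a subset of volume at most $C\delta^c$ [32]. Apply this to the discriminant. For a large fixed $\alpha$, the eigenvalues of $\bar A$ are $n^{-\alpha}$-separated with $\pi$-probability at least $1-1/n$.

For such $A$, let $W=[v_1,\dots,v_N]$. Applying (3) to matrices with one nonzero row gives $G_n\succeq n^{-C}W\operatorname{diag}(\rho_i^{2n})W^*$. The proof of Theorem 1 shows that $\|W^{-1}\|\le n^C$. Hence $\kappa_n^\pi\ge mn\,h(A)-C\log n$ with probability $1-O(1/n)$.

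Give all codewords of an optimal codebook the length $\log M^\star$. By Theorem 3,

$$1-\epsilon\le\int\mathbb P_A\big[\jmath_A(U)+mn\,h(A)\le\log M^\star+C\log n\big]\,\pi(dA)+O(1/n).$$

Lemma 1(c) now gives $\log M^\star\ge\Lambda_n-O(\log n)$. ∎

*Proof of Corollary 3.* The set in question is Borel. Suppose that its dimension exceeds some $s_1>s$. By Frostman's lemma [33], it carries a prior $\pi$ with $\pi(I)\le C|I|^{s_1}$ for every interval $I$.

By (3), almost surely the interval $\mathcal E_n(a,U)$ has length at most $n^Ca^{-n}$ for large $n$. So $\kappa_n^\pi\ge s_1n\log a-O(\log n)$. Theorem 2 and Lemma 1(c) give $\liminf L_n/n\ge R_a(d)+s_1\log a$ almost surely, for $\pi$-almost every $a$. This is a contradiction. ∎

## Appendix F: Zero-Delay Achievability

### A. Proof of Lemma 2

Assume that $\mathcal U$ is nonempty, and fix a polynomial $q$ for each $u\in\mathcal U$. Identify $q$ with the vector $(q_1,\dots,q_N)'$. For each coordinate $j\le m$, put

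$$\varphi_t^j=(u^j_{t-1},\dots,u^j_{t-N})'.$$

For $-N<t\le0$, define $\hat\varphi_t^j$ from $\hat u$ in the same way. Set

$$\Gamma_0=I+\sum_j\sum_{-N<t\le0}\hat\varphi_t^j(\hat\varphi_t^j)',\qquad\Gamma(u)=\Gamma_0+\sum_j\sum_{t=1}^\tau\varphi_t^j(\varphi_t^j)' .$$

*Step 1: growth of information.* We claim that

$$\det\Gamma(u)\le\tau^Ce^{2\eta\tau}\det\Gamma_0.\tag{11}$$

Let $\mathsf B$ be the companion matrix of $q$. Then $\|\varphi^j_{t+1}-\mathsf B\varphi^j_t\|\le1$ for $-N<t\le\tau$.

Consider the norm $\|x\|_\circ=\|\Gamma_0^{-1/2}x\|\le\|x\|$. Call the standard basis vectors and the vectors $\hat\varphi_t^j$ the generators. Each generator has $\circ$-norm at most one. Every vector of $\circ$-norm at most one is a combination of generators with coefficients in $[-1,1]$.

For $0\le l<N$ we have $\mathsf B^l\varphi^j_{1-N}=\hat\varphi^j_{1-N+l}+O(1)$. By the Cayley-Hamilton theorem, $\mathsf B^N\varphi^j_{1-N}$ is a bounded combination of these vectors. Thus $\mathsf B$ maps each generator to a vector of $\circ$-norm at most $C$. Consequently,

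$$\|\Gamma_0^{-1/2}\mathsf B\Gamma_0^{1/2}\|\le C .$$

Apply Lemma 3 to this matrix and to the sequences $\Gamma_0^{-1/2}\varphi^j_t/C$, $t\ge0$. We obtain $\Gamma_0^{-1/2}\Gamma(u)\Gamma_0^{-1/2}\preceq C\tau D$, and (11) follows.

*Step 2: each sequence fits many polynomials.* Define

$$\mathcal E(u)=\{\tilde q\in\mathbb R^N:(\tilde q-q)'\Gamma(u)(\tilde q-q)\le\tau^{-2N}\}.$$

Every polynomial $q$ that was fixed above satisfies $\|q(\mathsf S)\hat u_t\|\le C$ for $-N<t\le0$. So any two of them are within distance $C$ in the quadratic form $\Gamma_0$. Hence all the sets $\mathcal E(u)$ lie in one ellipsoid $\mathcal E_0$ of radius $C$ for that form. By (11), each occupies a fraction at least $\tau^{-C}e^{-\eta\tau}$ of the volume of $\mathcal E_0$.

If $\tilde q\in\mathcal E(u)$, then $\|\tilde q(\mathsf S)u_t\|\le2$ for $1\le t\le\tau$. Also $\|\tilde q-q\|\le\tau^{-N}$, so $h(\tilde q)\le\eta+C/\tau$.

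*Step 3: each polynomial fits few separated sequences.* Fix $\tilde q$, and consider all $u$ with $\tilde q\in\mathcal E(u)$. The difference $\delta$ of two such sequences satisfies

$$\|\delta_t\|\le2\ \text{ for }-2N<t\le0,\qquad\|\tilde q(\mathsf S)\delta_t\|\le4\ \text{ for }1\le t\le\tau .$$

By Lemma 3, for each $j$ the final states $\varphi^j_{\tau+1}$ of these sequences lie in an ellipsoid of volume at most $\tau^Ce^{\eta\tau}$, all of whose semiaxes are at least one. So the sequences split into at most $\tau^Ce^{m\eta\tau}$ classes, within which the final states differ by at most $2$ for each $j$.

Let $\delta$ be the difference of two sequences in one class. Factor $\tilde q=\prod_i(1-\lambda_i\zeta)$, and put $\delta^{(0)}=\delta$ and $\delta^{(i)}=(1-\lambda_i\mathsf S)\delta^{(i-1)}$. For $i<N$, both $\delta^{(i)}_0$ and $\delta^{(i)}_\tau$ are bounded by $C$. Solve the $i$th recursion forward if $|\lambda_i|\le1$, and backward otherwise. This gives

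$$\max_{1\le t\le\tau}\|\delta_t^{(i-1)}\|\le C+\tau\max_{1\le t\le\tau}\|\delta_t^{(i)}\|.$$

Hence $\max_{1\le t\le\tau}\|\delta_t\|\le\tau^{C_1}$ for a constant $C_1$.

*Step 4: double counting.* Take a subset of $\mathcal U$ whose pairwise distances exceed $\tau^{C_1}$. By Step 3, each point of $\mathcal E_0$ lies in $\mathcal E(u)$ for at most $\tau^Ce^{m\eta\tau}$ of its members. By Step 2, the subset has at most $\tau^Ce^{(m+1)\eta\tau}$ members. A maximal such subset supplies the centers of the cover. ∎

### B. Proof of Theorem 6(a)

All sequences are zero for $t\le0$.

*The encoder.* Put $t_0=0$, $t_1=2$ and $\tau_i=t_i-t_{i-1}$. At time $t_i$, $i\ge1$, the encoder forms a message and sends it during $(t_i,t_{i+1}]$. The length of that message defines $t_{i+1}$. The message extends the previous description $\hat u^{i-1}$ to a description $\hat u^i$ satisfying

$$\|u_s-\hat u^i_s\|\le2^{t_i-s}\quad\text{for all }s\le t_i.\tag{12}$$

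We start from $\hat u^0=0$.

For each triple of integers $N\ge1$, $a\ge0$, $b\ge2N$, both ends construct a list of candidate extensions. They apply Lemma 2 to the data scaled by $2^{-b}$, with time origin $t_{i-1}$, horizon $\tau_i$ and $\eta=a/\tau_i$. The first condition of the lemma holds by (12) at the previous stage. This gives a cover by balls of radius $r=2^b\tau_i^C$.

In each ball, they refine the last $\min(\tau_i,\lceil\log_2r\rceil)$ samples to unit precision, using at most $(3r)^m$ points per sample. The resulting list has at most

$$\exp\big((m+1)a+C(b+\log\tau_i)^2\big)$$

entries, where $C$ depends on $N$. It contains an entry satisfying (12) whenever some $q\in\mathcal P_N$ with $h(q)\le a/\tau_i$ satisfies

$$\|q(\mathsf S)u_s\|\le2^b\quad\text{for }t_{i-1}-N<s\le t_i .$$

A message consists of the three integers, each in a prefix code of logarithmic length, followed by an index into the list. The encoder sends the shortest message that satisfies (12), breaking ties lexicographically. Such a message always exists, as one sees by taking $q=1$ and $b$ large. Every message has at least three symbols.

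*The decoder.* For $t<t_1$ it outputs zero. For $t\in[t_{i+1},t_{i+2})$ it knows $\hat u^i$. Let $\mathcal S_j$ be the set of sequences $(v_s)_{s\le t}$ that satisfy (12) in place of $u$ and for which some $\tilde q\in\mathcal P_j$ gives

$$\|\tilde q(\mathsf S)v_s\|\le2^j(1+t-s)\quad\text{for all }s\le t .$$

These sets increase with $j$, and they are eventually nonempty. The decoder picks $v$ from the first nonempty set and outputs $v_t$. It has only countably many possible inputs, so these choices are measurable.

*The delay.* From now on, constants may depend on the system and on (7), but not on $t$. Let $q(\zeta)=\det(I-\zeta A)$ and $w=q(\mathsf S)U$. Then $q\in\mathcal P_N$ and $h(q)=h(A)$. Since $q(\mathsf S)X=\operatorname{adj}(I-\mathsf SA)Z$, each $w_s$ is a fixed linear combination of the noise variables at times $s-N,\dots,s$.

Fix $t\in[t_{i+1},t_{i+2})$, and put

$$\Omega=3+\max_{s\le t}\frac{\|w_s\|}{1+t-s},\qquad T_l=1+t-t_l .$$

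Choose $\beta\in(0,1)$ with $(m+1)h(A)\le\beta^2\log M$. At stage $l\le i+1$, the encoder may use the true $N$, together with $a=\lceil h(A)\tau_l\rceil$ and some $b\le C\log(\Omega T_{l-1})$. Since $\tau_l\le T_{l-1}$,

$$\tau_{l+1}\le\beta^2\tau_l+C\log^2(\Omega T_{l-1}),\qquad1\le l\le i+1.\tag{13}$$

Let $l_0\in\{1,\dots,i+2\}$ maximize $\beta^{-l}\tau_l$, and write $\tau^\star=\tau_{l_0}$. Then $\tau_l\le\beta^{l-l_0}\tau^\star$ for all $l\le i+2$.

If $l_0=1$, then $\tau^\star=2$. Otherwise,

$$T_{l_0-2}\le\sum_{l=l_0-1}^{i+2}\tau_l\le C\tau^\star,$$

and (13) gives $\tau^\star\le\beta\tau^\star+C\log^2(C\Omega\tau^\star)$. In both cases $\tau^\star\le C\log^2\Omega$. Therefore

$$t-t_i\le\tau_{i+1}+\tau_{i+2}\le C\log^2\Omega.\tag{14}$$

*The error.* Let $j=\max(N,\lceil\log_2\Omega\rceil)$. The true sequence lies in $\mathcal S_j$, and hence so does the decoder's choice $v$. Let $\tilde q\in\mathcal P_j$ be a polynomial for $v$. The difference $\delta=U-v$ satisfies

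$$(q\tilde q)(\mathsf S)\delta=\tilde q(\mathsf S)w-q(\mathsf S)\big[\tilde q(\mathsf S)v\big].$$

For times in $(t_i,t]$, the right side has norm at most $2\cdot4^jM(1+j+t-t_i)$. By (12), $\|\delta_s\|\le2\cdot4^j$ for $t_i-2j<s\le t_i$. The polynomial $q\tilde q$ has degree at most $2j$, and the absolute values of its coefficients sum to at most $4^jM^2$. Running the recursion from $t_i$ to $t$ and using (14), we obtain

$$\|U_t-\hat U_t\|\le\exp\big(Cj(1+t-t_i)\big)\le\exp(C\log^3\Omega).$$

By (7) and a union bound over $s$, $\mathbb P[\Omega>x]\le C\exp(-cx^c)$ uniformly in $t$. All moments of the error are therefore bounded uniformly in $t$. ∎

## Appendix G: Zero-Delay Converse

*Proof of Theorem 6(b).* Almost every $A$ has simple eigenvalues, none of them on the unit circle. Let $\lambda_1,\dots,\lambda_r$ be the unstable ones, with spectral projectors $P_i$. By (7), the noise is almost surely $O(t)$. Hence

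$$U_t=f(t)+O(t),\qquad f(t)=\sum_{i=1}^r\lambda_i^{t-1}b_i,\qquad b_i=HP_i\xi,$$

where

$$\xi=Z_1+\sum_{i=1}^r\sum_{s\ge2}\lambda_i^{1-s}P_iZ_s .$$

The real vector $\xi$ has a density, by the assumption on $Z_1$.

The tuple $(\lambda_i,b_i)_{i\le r}$ is closed under conjugation. For a given number of real eigenvalues, such tuples form a real vector space of dimension $(m+1)r$. Let $\mathcal Z$ be the Borel set of tuples with the following properties:

- the $\lambda_i$ are distinct, $|\lambda_i|>1$, and $b_i\ne0$;
- $(m+1)\sum_i\log|\lambda_i|>\log M$;
- for every $\varepsilon>0$ and all large $n$, one of the at most $M^n$ decoder output sequences $y_1^n$ satisfies $\max_{t\le n}\|f(t)-y_t\|\le e^{\varepsilon n}$.

We first show that $\mathcal Z$ is null.

Work in a small neighborhood of a tuple with the first two properties. On it we have $|\lambda_i|\ge\varrho_i>1$, where $(m+1)\sum_i\log\varrho_i>\log M$. The norms $\|b_i\|$ are bounded above and away from zero, and eigenvalues with different indices stay a fixed distance apart. Suppose that two tuples $(\lambda_i,b_i)$ and $(\tilde\lambda_i,\tilde b_i)$ in this neighborhood are matched by the same $y_1^n$. Let $\mathsf T$ be the forward shift, and put

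$$p_i(x)=\prod_{j\ne i}(x-\lambda_j)(x-\tilde\lambda_j).$$

Apply $p_i(\mathsf T)(\mathsf T-\tilde\lambda_i)$ to $f-\tilde f$ at $t=n-2r$. Only the term $p_i(\lambda_i)(\lambda_i-\tilde\lambda_i)\lambda_i^{t-1}b_i$ survives. Hence

$$|\lambda_i-\tilde\lambda_i|\le Ce^{\varepsilon n}\varrho_i^{-n}.$$

Next apply $p_i(\mathsf T)$ alone, which gives

$$\big\|p_i(\lambda_i)\lambda_i^{t-1}b_i-p_i(\tilde\lambda_i)\tilde\lambda_i^{t-1}\tilde b_i\big\|\le Ce^{\varepsilon n}.$$

For small $\varepsilon$, the ratio of the two scalar factors is $1+O(n|\lambda_i-\tilde\lambda_i|)$. So $\|b_i-\tilde b_i\|\le Cne^{\varepsilon n}\varrho_i^{-n}$.

The tuples matched by some output sequence thus have volume at most

$$M^n\prod_{i=1}^r\big(Cne^{\varepsilon n}\varrho_i^{-n}\big)^{m+1}.$$

This tends to zero for small $\varepsilon$. Fatou's lemma and a countable cover by such neighborhoods show that $\mathcal Z$ is null.

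It remains to pull $\mathcal Z$ back to the system parameters. Locally, the map from $A$ to its simple unstable eigenvalues is a submersion. For fixed $A$ and almost every $\xi$, the vectors $P_i\xi$ are linearly independent. The linear map $H\mapsto(HP_i\xi)_i$ is then onto the conjugation-symmetric tuples. By Fubini's theorem, the set of $(A,H,\xi)$ whose tuple lies in $\mathcal Z$ is null, and so is the set on which some $b_i$ vanishes.

When $H=I$, use instead the map $(A,\xi)\mapsto(\lambda_i,P_i\xi)_{i\le N}$, taken over all eigenvalues. It is a local diffeomorphism almost everywhere, with inverse given by $\xi=\sum_ib_i$ and $Ab_i=\lambda_ib_i$.

In either case, for almost every system with $(m+1)h(A)>\log M$, the random tuple almost surely has the first two properties and lies outside $\mathcal Z$. On the event $\limsup_tt^{-1}\log\|U_t-\hat U_t\|\le0$, it would also have the third property. That event therefore has probability zero. ∎

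## References

[1] P. Tian and V. Kostina, "Nonstationary Gauss-Markov processes: Parameter estimation and dispersion," *IEEE Trans. Inf. Theory*, 2021. arXiv:1907.00304.

[2] J. S. White, "The limiting distribution of the serial correlation coefficient in the explosive case," *Ann. Math. Statist.*, 1958.

[3] T. W. Anderson, "On asymptotic distributions of estimates of parameters of stochastic difference equations," *Ann. Math. Statist.*, 1959.

[4] T. L. Lai and C. Z. Wei, "Asymptotic properties of general autoregressive models and strong consistency of least-squares estimates of their parameters," *J. Multivariate Anal.*, 1983.

[5] T. Sarkar and A. Rakhlin, "Near optimal finite time identification of arbitrary linear dynamical systems," in *Proc. ICML*, 2019.

[6] T. Berger, "Information rates of Wiener processes," *IEEE Trans. Inf. Theory*, 1970.

[7] R. M. Gray, "Information rates of autoregressive processes," *IEEE Trans. Inf. Theory*, 1970.

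[8] T. Hashimoto and S. Arimoto, "On the rate-distortion function for the nonstationary Gaussian autoregressive process," *IEEE Trans. Inf. Theory*, 1980.

[9] A. Sahai and S. Mitter, "Source coding and channel requirements for unstable processes," arXiv:cs/0610143, 2006.

[10] V. Kostina and S. Verdú, "Fixed-length lossy compression in the finite blocklength regime," *IEEE Trans. Inf. Theory*, 2012.

[11] E. Taşçı and V. Kostina, "Dispersion of Gaussian sources with memory," arXiv:2602.09176, 2026.

[12] J. Ziv, "Coding of sources with unknown statistics, Part II: Distortion relative to a fidelity criterion," *IEEE Trans. Inf. Theory*, 1972.

[13] D. L. Neuhoff, R. M. Gray, and L. D. Davisson, "Fixed rate universal block source coding with a fidelity criterion," *IEEE Trans. Inf. Theory*, 1975.

[14] J. Rissanen, "Stochastic complexity and modeling," *Ann. Statist.*, 1986.

[15] P. A. Chou, M. Effros, and R. M. Gray, "A vector quantization approach to universal noiseless coding and quantization," *IEEE Trans. Inf. Theory*, 1996.

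[16] M. Raginsky, "Joint universal lossy coding and identification of stationary mixing sources with general alphabets," *IEEE Trans. Inf. Theory*, 2009.

[17] W. Ploberger and P. C. B. Phillips, "Empirical limits for time series econometric models," *Econometrica*, 2003.

[18] I. Kontoyiannis, "Pointwise redundancy in lossy data compression and universal lossy data compression," *IEEE Trans. Inf. Theory*, 2000.

[19] I. Kontoyiannis and J. Zhang, "Arbitrary source models and Bayesian codebooks in rate-distortion theory," *IEEE Trans. Inf. Theory*, 2002.

[20] W. S. Wong and R. W. Brockett, "Systems with finite communication bandwidth constraints II: Stabilization with limited information feedback," *IEEE Trans. Autom. Control*, 1999.

[21] S. Tatikonda and S. Mitter, "Control under communication constraints," *IEEE Trans. Autom. Control*, 2004.

[22] G. N. Nair and R. J. Evans, "Stabilizability of stochastic linear systems with finite feedback data rates," *SIAM J. Control Optim.*, 2004.

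[23] V. Kostina, Y. Peres, G. Ranade, and M. Sellke, "Exact minimum number of bits to stabilize a linear system," *IEEE Trans. Autom. Control*, 2022.

[24] K. Okano and H. Ishii, "Data rate limitations for stabilization of uncertain systems over lossy channels," arXiv:1201.1170, 2012.

[25] V. Kostina, Y. Peres, M. Z. Rácz, and G. Ranade, "Rate-limited control of systems with uncertain gain," in *Proc. Allerton Conf.*, 2016.

[26] G. Ranade and A. Sahai, "Non-coherence in estimation and control," in *Proc. Allerton Conf.*, 2013.

[27] Z. Li and G. Yang, "Data-driven control of linear systems using quantized data," arXiv:2610.05724, 2026.

[28] B. Han, V. Kostina, and B. Hassibi, "Quantized online LQR," arXiv:2604.11930, 2026.

[29] R. Bhatia, *Matrix Analysis*. Springer, 1997.

[30] D. Haussler and E. Welzl, "ε-nets and simplex range queries," *Discrete Comput. Geom.*, 1987.

[31] A. Mahmood and A. B. Wagner, "Lossy compression with universal distortion," *IEEE Trans. Inf. Theory*, 2023.

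[32] A. Carbery and J. Wright, "Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$," *Math. Res. Lett.*, 2001.

[33] P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces*. Cambridge Univ. Press, 1995.
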